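\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\EE{\mathbb E}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}

\title{Subshifts, Joinings and Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We extend Hochman's simulation theorem to arbitrary effective joinings. For
$d\geq3$, an effective $\ZZ^d$-action is a factor of a subshift of finite type
whenever its points are separated by clopen sets, each of which is invariant under
two independent translations. The translations may vary from one set to another,
and the number two is optimal. As a consequence, for superpositions of doubly
periodic layers, the sofic subshifts are exactly the effective ones, and every
recursively enumerable universal theory is equivalent to one existential monadic
formula. The proof uses hypergraph removal to test a forbidden pattern in an
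arbitrarily small fraction of the space.
\end{abstract}

\section{Introduction}

Jeandel and Theyssier \cite{JT} showed that the sofic subshifts are the sets defined
by monadic formulas $\exists X_1\dots\exists X_n\,\forall z\,\psi$ with $\psi$
quantifier-free. They asked whether alternating set quantifiers gives anything more.
T\"orm\"a \cite{To} proved that it does, since it allows arbitrary computation. See
\cite{PT} for the full monadic hierarchy. What remains is the basic question of the
subject: when can a recursively enumerable list of forbidden patterns be replaced by
finitely many local rules on decorated tiles?

The main positive answers are the simulation theorems. Hochman's construction
\cite{Ho} shows that an effective $\ZZ^d$-action in which two coordinate directions
act trivially is a factor of a subshift of finite type (SFT). For subshifts one
direction is enough \cite{AS,DRS}. In all these proofs the \emph{whole}
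configuration repeats along a common direction. A forbidden pattern then occurs
along an entire line, and it suffices to look for it on a sparse set.

We remove the common direction. A configuration will be a superposition of layers,
each with its own two periods, and the forbidden patterns may involve all layers
together. For instance, take linear forms $f_1,\dots,f_k:\ZZ^3\to\ZZ$ and sequences
$s_1,\dots,s_k$, and color $u$ by $(s_1(f_1(u)),\dots,s_k(f_k(u)))$. We prove that
every effective subshift of such colorings is sofic.

This does not follow from the known theorems by taking products, because an
effective subshift of a sofic subshift need not be sofic. Nor is it enough that
cubes carry little information: there are effective non-sofic subshifts of
polynomial complexity \cite{DR}. The closest general criterion is that of Callard,
Guillon, Paviet Salomon and Vanier \cite{CGPV}, which covers the examples of
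\cite{DRS,We,De}. It allows time $N^\beta$, with $\beta<d-1$, for each cube of side
$N$ in a hierarchy. We use it as our model of computation, but it does not apply
directly. A forbidden pattern may now occur at one isolated position among $N^d$.
Testing every position takes a fixed fraction of the total time available, and
there are infinitely many patterns to test.

Our main step is to exclude a pattern at an arbitrarily small cost per cell. Section
\ref{sec:removal} proves a local form of the hypergraph removal lemma. Section
\ref{sec:test} uses it to single out a small set of positions, and to test only
those. Section \ref{sec:main} runs the tests for all patterns side by side.

The result concerns dimension $d\geq3$, which we assume throughout. It says nothing
new about the plane, where the natural question involves layers with a single period.
We leave that question open.

\section{Effective Systems and Hierarchies}

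We write $[n]=\{0,\dots,n-1\}$, and $\|\cdot\|$ is the maximum norm. Algorithms run on
random access machines with words of logarithmic size, with inputs stored one symbol
per memory cell.

\subsection{Layers}

A subset of $\{0,1\}^\NN$ is \emph{effectively closed} if its complement is a
recursively enumerable (r.e.) union of cylinders. An \emph{effective system} is such
a set $X$ with an action $(T^u)_{u\in\ZZ^d}$ by computable maps. Factor maps are
continuous, onto, and commute with all of $\ZZ^d$.

\begin{definition}
A clopen set $U\subseteq X$ is \emph{flat} if $T^vU=T^wU=U$ for two linearly
independent $v,w\in\ZZ^d$. The system is \emph{layered} if the flat sets separate
its points.
\end{definition}

Let $X$ be effective and layered. By compactness, equality of two clopen subsets of
$X$ is semi-decidable. So we can enumerate the triples $(U_i,v_i,w_i)$, $i\geq1$, as
in the definition. Put $\Gamma_i=\ZZ v_i+\ZZ w_i$, and let $\Omega$ be the set of
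sequences $x=(x_i)_{i\geq1}$ in which each \emph{layer} $x_i:\ZZ^d\to\{0,1\}$ is
$\Gamma_i$-invariant. Sending $\xi$ to the layers $x_i(u)=1_{U_i}(T^u\xi)$ embeds $X$
in $\Omega$.

A \emph{pattern} prescribes finitely many values of finitely many layers. By
compactness again, the patterns that do not occur in $X$ can be enumerated. We may
therefore assume that
\begin{equation}\label{eq:X}
X=\{x\in\Omega \mid \text{none of }P_1,P_2,\dots\text{ occurs in }x\},
\end{equation}
where $(\Gamma_i)$ and $(P_n)$ are computable sequences.

\subsection{Windows}

From $\Gamma_i$ we compute a finite abelian group $F_i$ and a surjective homomorphism
$\varphi_i:\ZZ^d\to F_i\times\ZZ^{d-2}$ with kernel $\Gamma_i$. We also compute an
integer $c_i$ such that the second component of $\varphi_i(u)$ has norm at most
$c_i\|u\|$.

A $\Gamma_i$-invariant function is a function on $F_i\times\ZZ^{d-2}$. Its
\emph{window of radius $s$ at $o\in\ZZ^d$} is the table of its values on
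$\varphi_i(o)+F_i\times[-c_is,c_is]^{d-2}$, indexed relative to $\varphi_i(o)$. The
table has $O_i(s^{d-2})$ entries. For $\|t\|\leq s$ it gives the value at $o+t$, which
we call its \emph{value at $t$}. It contains the window of radius $s'$ at $o'$
whenever $\|o'-o\|+s'\leq s$.

\subsection{Hierarchies}

A vector $\omega$ of $d$ dyadic integers defines nested partitions of $\ZZ^d$. The
\emph{cubes of height $h$} are the sets $o+[2^h]^d$ with $o\equiv\omega \bmod 2^h$.
Each has $3^d-1$ neighbors and, if $h\geq1$, it has $2^d$ children.

A \emph{hierarchy} consists of a rational $0<\beta<d-1$, an integer $c_0$, and a
non-deterministic algorithm called the \emph{checker}. A \emph{labelling} consists of
some $\omega$ and, for every cube $D$ of height $h$, a binary word $\lambda(D)$ of
length $\ell_h=c_02^{\lceil\beta h\rceil}$. At a cube of height $h\geq1$ the checker
receives $h$ and the labels of the cube, its neighbors and its children. It must run
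in time $O(2^{\beta h})$. A labelling is \emph{valid} if the checker can accept at
every cube. Valid labellings form a compact space, on which $\ZZ^d$ acts by
translation.

The following is the soficity theorem of \cite{CGPV} for $N$-adic limit spaces, in the
case of non-deterministic maps whose images are cubes of side $2$.

\begin{theorem}[\cite{CGPV}]\label{thm:cgpv}
For every hierarchy, the configurations formed by the labels of height $0$ of valid
labellings form a sofic subshift.
\end{theorem}

We need access to the labels of all heights.

\begin{corollary}\label{cor:hier}
The space of valid labellings of a hierarchy is a factor of an SFT.
\end{corollary}

\begin{proof}
Add to the label of each cube $D$ of height $h$ a word $\sigma(D)$ of length $\ell_h$
and bits $\epsilon_1(D),\dots,\epsilon_d(D)$. The checker imposes two more conditions.
\begin{itemize}
\item Split the children of $D$ into lower and upper ones along the first axis. The
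concatenated words $\sigma$ of the lower children begin with $\sigma(D)$. Those of the
upper children begin with $\lambda(D)$.
\item The bit $\epsilon_j$ of a child is $h\bmod 2$ if the child is upper along axis
$j$, and is $\epsilon_j(D)$ otherwise.
\end{itemize}
Since $\ell_h\leq2^{d-1}\ell_{h-1}$, these conditions can be met from any height
downwards. By compactness every valid labelling extends.

At a cell $u$ with $u_j\neq\omega_j$, the bit $\epsilon_j$ gives the parity of the dyadic
valuation of $u_j-\omega_j$. These parities determine $\omega_j$. Knowing $\omega$, one
recovers all words $\sigma$, and then all words $\lambda$, from height $0$. So the
original labelling is a function of the new configuration of height $0$. This function
is continuous by compactness, and Theorem \ref{thm:cgpv} applies.\qed
\end{proof}

\section{A Local Removal Lemma}\label{sec:removal}

We need a form of the hypergraph removal lemma \cite{Go,NRS,RS} in which the edges to
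remove are recognized by looking at a bounded number of reference vertices. Statements
of this kind are due to Tao \cite{Tao} and to Austin and Tao \cite{AT}. We follow their
method, and give a full proof of the version we use.

Fix $k\geq2$. An \emph{array of order $C$} is a family of bits $y_i(\nu)$, for
$1\leq i\leq k$ and $\nu\in\{0,\dots,C\}^k$, such that $y_i(\nu)$ does not depend on
$\nu_i$. It is \emph{full} if $y_1(0)=\dots=y_k(0)=1$.

\begin{definition}
A \emph{rule of order $C$} is a tuple $(B_1,\dots,B_k)$ of sets of arrays of order $C$
such that:
\begin{itemize}
\item membership in $B_i$ depends only on the entries $y_j(\nu)$ with $\nu_i\neq0$;
\item every full array belongs to some $B_i$.
\end{itemize}
\end{definition}

A probability measure on arrays is \emph{exchangeable} if it is invariant under
permuting the values of any one coordinate of $\nu$. We also allow infinite arrays,
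with $\nu\in\NN^k$. An exchangeable measure on these is preserved when one coordinate
is composed with an injection of $\NN$, as is seen on finite marginals. A rule of
order $C$ applies to larger arrays by restriction.

\begin{lemma}\label{lem:infinite}
Let $\mu$ be an exchangeable measure on infinite arrays for which full arrays have
measure $0$. For every $\delta>0$ there is a rule of finite order with
$\sum_i\mu(B_i)\leq\delta$.
\end{lemma}

\begin{proof}
Assume $\delta<1$. A \emph{face} is a proper subset of $\{1,\dots,k\}$, and $m$ is the
number of faces. The \emph{support} of the entry $y_i(\nu)$ is the face
$\{j\neq i\mid\nu_j=0\}$. Let $\cF_e$, $\cF_{<e}$ and $\mathcal G_e$ be the
$\sigma$-algebras generated by the entries whose support is contained in $e$, is
strictly contained in $e$, and does not contain $e$, respectively. For bounded
$\cF_e$-measurable $f$ we have
\begin{equation}\label{eq:ind}
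\EE(f\mid\mathcal G_e)=\EE(f\mid\cF_{<e}).
\end{equation}
To see this, we may assume that $f$ uses only indices at most $C$. In each coordinate
outside $e$, apply a bijection $\NN\to\NN\setminus\{0\}$ fixing $1,\dots,C$. This
preserves $\mu$ and $f$, and carries the generators of $\mathcal G_e$ onto those of
$\cF_{<e}$. So the two sides of (\ref{eq:ind}) have the same $L^2$ norm. They are equal
because $\cF_{<e}\subseteq\mathcal G_e$.

\smallskip\noindent\emph{Partitions.}
For each face $e$ we choose a finite partition $\cP_e$, defined by finitely many entries
with support in $e$. We proceed by decreasing size. If $e$ omits only $i$, then $\cP_e$
is given by the value of $y_i(0)$. Put $\eta_{k-1}=1/2$. Once the faces of size at least
$r$ are treated, put
\[
\theta_e=\frac{\delta}{2m|\cP_e|}\quad(|e|=r),\qquad
\eta_{r-1}=\frac{\eta_r}{3m}\prod_{|e|\geq r}\theta_e .
\]
Write $\cP_{<e}$ for the join of the $\cP_{e'}$ with $e'\subsetneq e$. By martingale
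convergence, we can choose the partitions of size $r-1$ so fine that, for $|e|=r$,
\begin{equation}\label{eq:approx}
\sum_{a\in\cP_e}\bigl\|\EE(1_a\mid\cF_{<e})-\EE(1_a\mid\cP_{<e})\bigr\|_2
\leq\frac{\delta\,\eta_{r-1}}{2m}.
\end{equation}
Later choices only refine $\cP_{<e}$, which preserves the inequality. For $r=0$ its left
side is zero.

An array determines a cell $a_e\in\cP_e$ for every $e$. Put
\[
a_{<e}=\bigcap_{e'\subsetneq e}a_{e'},\qquad q_e=\mu(a_e\mid a_{<e}),\qquad
\Delta_e=\EE(1_{a_e}\mid\cF_{<e})-q_e .
\]
Call the array \emph{defective at $e$} if $\mu(a_{<e})=0$, or $q_e<\theta_e$, or
$\EE(|\Delta_e|\mid a_{<e})>\eta_{|e|-1}$. This depends on finitely many entries, all
with support in $e$. The second case has probability at most $\delta/2m$. So does the
third, by (\ref{eq:approx}) and Markov's inequality.

Assign each face $e$ to some $i\notin e$. Let $B_i$ consist of the arrays that are
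defective at a face assigned to $i$. Then $\sum_i\mu(B_i)\leq\delta$, and $B_i$ depends
only on permitted entries. It remains to show that a full array is defective somewhere.

\smallskip\noindent\emph{Counting.}
Fix the cells $(a_e)$ of an array that is nowhere defective. For a set $I$ of faces, put
$a_I=\bigcap_{e\in I}a_e$ and $q_I=\prod_{e\in I}q_e$. Let $J\subseteq I$ be sets of
faces, both closed under subsets, such that the faces of $I\setminus J$ have size at
most $r$. Let $0\leq g\leq1$ be measurable for $\bigvee_{e\in J}\cF_e$. We claim that
\begin{equation}\label{eq:count}
\bigl|\EE(g1_{a_I})-\EE(g1_{a_J})\,q_{I\setminus J}\bigr|
\leq\frac{|I\setminus J|}{m}\,\eta_r\,q_I .
\end{equation}
We use induction on $r\geq-1$, then on $|I\setminus J|$. The case $I=J$ is trivial.
Otherwise we may assume that some $e\in I\setminus J$ has size $r$. No face of
$I'=I\setminus\{e\}$ contains $e$, so (\ref{eq:ind}) gives
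\[
\EE(g1_{a_I})=q_e\,\EE(g1_{a_{I'}})+\EE(g\Delta_e1_{a_{I'}}).
\]
The induction hypothesis handles the first term. It suffices to bound the second by
$\eta_rq_I/m$ in absolute value.

Let $I_0$ be the set of faces of $I$ of size less than $r$, and $J_0$ the set of proper
subsets of $e$. The claim for $\emptyset\subseteq J_0$ gives $\mu(a_{J_0})\leq2q_{J_0}$.
The claim for $J_0\subseteq I_0$ and the function $|\Delta_e|$ then bounds the second
term by
\[
\EE(|\Delta_e|1_{a_{I_0}})
\leq\eta_{r-1}\,\mu(a_{J_0})\,q_{I_0\setminus J_0}+\eta_{r-1}q_{I_0}
\leq3\eta_{r-1}q_{I_0}\leq\frac{\eta_rq_I}{m}.
\]
This proves (\ref{eq:count}).

Now take $g=1$, $J=\emptyset$, and all faces for $I$. We get $\mu(a_I)\geq q_I/2>0$. If
our array were full, every array in $a_I$ would be full, contrary to the hypothesis.\qed
\end{proof}

\begin{corollary}\label{cor:removal}
From $k$ and a rational $\delta>0$ one can compute $C$ with the following property. Let
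$M\geq1$, let $W$ be a nonempty finite set, and let
$f_1,\dots,f_k:W\times[M]^k\to\{0,1\}$ have product $0$, with $f_i(w,n)$ independent of
$n_i$. Then there are a rule of order $C$ and \emph{references}
$z_j^1,\dots,z_j^C\in[M]$, for $1\leq j\leq k$, such that the arrays
\[
y^{w,n}_i(\nu)=f_i(w,z_1^{\nu_1},\dots,z_k^{\nu_k}),\qquad\text{where } z_j^0=n_j,
\]
satisfy $\sum_i\#\{(w,n)\mid y^{w,n}\in B_i\}<\delta\,|W|M^k$.
\end{corollary}

\begin{proof}
Consider this statement about $C$: every exchangeable measure on arrays of order $C$
that vanishes on full arrays admits a rule of order $C$ with $\sum_i\mu(B_i)<\delta$. It
is decidable, since it concerns finitely many rational linear inequalities. If it failed
for all $C$, a weak limit of counterexamples would contradict Lemma \ref{lem:infinite}
for $\delta/2$. So a search finds a $C$ for which it holds.

Choose $w$, $n$ and the references independently and uniformly. The law of $y^{w,n}$ is
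exchangeable and vanishes on full arrays. Take a rule for this law, and fix the
references by averaging.\qed
\end{proof}

\section{A Cheap Test for One Pattern}\label{sec:test}

Since $d\geq3$, we can fix positive rationals $p,\beta,\gamma$ with
\[
\frac d{d-1}<p<\frac{d+2}d,\qquad \frac dp<\beta<d-1,\qquad \frac{pd}{d+2}<1-\gamma .
\]
Note that $\beta>d-2$.

\subsection{Tasks}

We describe one deterministic recursive algorithm, whose inputs we call \emph{tasks}. A
single call either fails or returns at most $R=2^{d+2}$ subtasks. A task \emph{succeeds}
if its recursion tree is finite and contains no failure.

Let $\tau(\alpha)\geq2$ be the time of the single call on $\alpha$, including the time
to read $\alpha$. The \emph{weight} of $\alpha$ is $\lceil\tau(\alpha)^p\rceil$. Its
\emph{cost} is the total weight of its recursion tree. In the next section, a task will
be given as many cells of $\ZZ^d$ as its weight.

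Every task lists $\varphi_1,\dots,\varphi_k$ and has a \emph{side} $s=2^j$. A
\emph{tuple} is a list of $k$ windows of radius $s$, one for each $\varphi_i$. It
\emph{crosses at $t$} if all its windows have value $1$ at $t$. There are two kinds of
tasks.

\smallskip\noindent\emph{Explicit tasks.}
Such a task has rank $j$. It consists of a set $S\subseteq[s]^d$, written as $s^d$ bits,
and a list of $s^2$ tuples. It asserts that no tuple of the list crosses at a point of
$S$.

If $S$ is empty, the call returns nothing. Otherwise, if $s=1$, it checks the assertion
and fails if it is false. In the remaining case it cuts $[s]^d$ into $2^d$ cubes and the
list into $4$ equal parts. It returns the $2^{d+2}$ corresponding tasks of side $s/2$,
with the windows restricted accordingly.

\smallskip\noindent\emph{Implicit tasks.}
Such a task has rank $j+1$. It contains a list of $M$ tuples, where $M$ is a power of $4$
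and $4\leq M\leq s^2$. It also contains some \emph{reference windows} of radius $s$ and a
Boolean function of their values. Let $S$ be the set of $t\in[s]^d$ at which this
function is true. The assertion is the same as before.

If $s^2>M$, the call cuts $[s]^d$ into $2^d$ cubes, keeps the whole list, and returns
$2^d$ implicit tasks. If $s^2=M$, it computes $S$ and returns one explicit task of
side $s$.

\smallskip
By induction, a task succeeds exactly when its assertion is true. Moreover,
\begin{equation}\label{eq:rank}
\text{subtasks of $\alpha$ have rank }\operatorname{rank}(\alpha)-1,
\qquad \tau(\alpha)\geq2^{\operatorname{rank}(\alpha)} .
\end{equation}

The \emph{volume} of a task with $m$ tuples is $V=ms^d$. The volumes of its subtasks add
up to at most $V$. A call takes time proportional to $ms^{d-2}$, up to logarithmic
factors. Since $m\leq s^2$, we have $ms^{d-2}\leq V^{d/(d+2)}$. Hence the weight is at most
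\begin{equation}\label{eq:weight}
a_0V^{1-\gamma}\ \text{ for an explicit task},\qquad
a_1V^{1-\gamma}\ \text{ for an implicit task}.
\end{equation}
Here $a_0$ is computable from $\varphi_1,\dots,\varphi_k$, and $a_1$ from these and a
bound on the number of reference windows. Neither depends on $M$ or $s$. It is essential
that $a_0$ does not depend on the number of reference windows.

\subsection{From Patterns to Hypergraphs}

Sums $\sum_jn_jg_j$ turn periodic sets into hypergraphs, as in Solymosi's deduction of
multidimensional Szemer\'edi theorems from removal lemmas \cite{So}. We need these sums
to tile the space.

\begin{lemma}\label{lem:tile}
Given $k$ and $M$, one can compute vectors $g_j\in\Gamma_j$, for $1\leq j\leq k$, and a
periodic set $\Lambda\subseteq\ZZ^d$ such that every point of $\ZZ^d$ is uniquely of the
form $b+\sum_jn_jg_j$, with $b\in\Lambda$ and $n\in[M]^k$.
\end{lemma}

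\begin{proof}
Start with $\Lambda_0=\ZZ^d$. Suppose that $\Lambda_{j-1}$ is invariant under $q\ZZ^d$.
Take $g_j=\pm qv_j$, with the sign chosen so that some coordinate of $g_j$, say the
$l$-th, has a value $q'>0$. Put
\[
\Lambda_j=\{u\in\Lambda_{j-1}\mid\lfloor u_l/q'\rfloor\equiv0\bmod M\}.
\]
Then $\Lambda_{j-1}$ is the disjoint union of the sets $\Lambda_j+ng_j$ for $n\in[M]$, and
$\Lambda_j$ is invariant under $Mq'\ZZ^d$. Take $\Lambda=\Lambda_k$.\qed
\end{proof}

\begin{proposition}\label{prop:test}
Let $P$ be a pattern on the layers $1,\dots,k$, and let $\varepsilon>0$ be rational. One
can compute $N_0$ and a non-deterministic procedure as follows. For a power of two
$N\geq N_0$, the procedure receives $k$ windows of radius $3N$ at a point $o$. In time
$N^\beta$ it rejects or returns a list of tasks, each of rank at least the length of the
list. Moreover:
\begin{enumerate}
\item If all the tasks succeed, and $x\in\Omega$ agrees with the windows on
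$o+[-N,2N)^d$, then $P$ occurs in $x$ at no position of $o+[N]^d$.
\item If the windows are those of some $x\in\Omega$ in which $P$ does not occur, then
some run returns tasks that all succeed and have total cost at most $\varepsilon N^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $k\geq2$. Let the domain of $P$ lie in $[-\rho,\rho]^d$. Let $A_i$ be the
set of positions at which $x_i$ matches the $i$-th layer of $P$. It is
$\Gamma_i$-invariant, and $P$ occurs exactly at the points of $A_1\cap\dots\cap A_k$. If
$N\geq\rho$, the input yields a window of radius $2N$ at $o$ for each $A_i$.

The parameters $\delta$ and $M$, a power of $4$, are chosen at the end. Let $C$ be given
by Corollary \ref{cor:removal}, and $g_j,\Lambda$ by Lemma \ref{lem:tile}. Write
$g(n)=\sum_jn_jg_j$. Let $L$ be a power of two at least the diameter of $g([M]^k)$. Let
$\Lambda'$ be the set of $b\in\Lambda$ whose tile $b+g([M]^k)$ meets $[L]^d$. These tiles
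lie in $[-L,2L)^d$. Put $s=N/L$ and
\[
o(b,n)=o+s\,(b+g(n)).
\]
The blocks $o(b,n)+[s]^d$, for $b\in\Lambda'$ and $n\in[M]^k$, are disjoint and cover
$o+[N]^d$. Their total size is $V_0=|\Lambda'|M^ks^d\leq3^dN^d$. The windows of radius $s$
of the $A_i$ at the points $o(b,n)$ can all be extracted from the input. Let
$f_i((b,t),n)$ be the value at $t\in[s]^d$ of the window of $A_i$ at $o(b,n)$. It does not
depend on $n_i$, since $sg_i\in\Gamma_i$.

\smallskip\noindent\emph{The procedure.}
Guess a rule $(B_1,\dots,B_k)$ of order $C$, and verify exhaustively that it is a rule.
Guess references $z_j^1,\dots,z_j^C\in[M]$. These define arrays $y^{(b,t),n}$ as in
Corollary \ref{cor:removal}.

For each $i$, each $b\in\Lambda'$ and each choice of $(n_j)_{j\neq i}$, return one
implicit task of side $s$. Its $M$ tuples are the windows of $A_1,\dots,A_k$ at $o(b,n)$,
as $n_i$ ranges over $[M]$. Its set is
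\[
S=\{t\in[s]^d\mid y^{(b,t),n}\in B_i\}.
\]
This set does not depend on $n_i$, by the definition of a rule. It is described by at
most $k(C+1)^k$ reference windows, one for each entry on which $B_i$ depends.

The number of tasks does not depend on $N$, while their rank tends to infinity with $N$.
For fixed parameters the running time is $N^{d-2}$ up to logarithmic factors. So a
suitable $N_0$ is computable.

\smallskip\noindent\emph{Soundness.}
Suppose that $P$ occurs at $o(b,n)+t\in o+[N]^d$, with $t\in[s]^d$. Then $y^{(b,t),n}$ is
full, so it lies in some $B_i$. In the task given by $i$, $b$ and $(n_j)_{j\neq i}$, the
point $t$ belongs to $S$ and the tuple number $n_i$ crosses at $t$. That task does not
succeed. This holds whatever rule and references were guessed.

\smallskip\noindent\emph{Cost.}
Suppose that $P$ does not occur in $x$. Then no tuple crosses anywhere, and all tasks
succeed. Take the rule and references given by Corollary \ref{cor:removal} for
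$W=\Lambda'\times[s]^d$. In the recursion forest, the tasks of a given rank have total
volume at most $kV_0$. Put $\zeta=\sum_{j\geq0}2^{-\gamma j}$. Fix $j_0\geq1$ with
$4^{j_0}\leq M$, and split the forest into three parts.
\begin{itemize}
\item An implicit task of side $2^j$ has volume at least $M2^j$. By (\ref{eq:weight}), the
implicit tasks weigh at most $a_1\zeta M^{-\gamma}\,kV_0$ in total.
\item In the same way, the explicit tasks of rank at least $j_0$ weigh at most
$a_0\zeta2^{-\gamma j_0}\,kV_0$.
\item An explicit task of rank less than $j_0$ has an explicit parent with nonempty $S$.
Count the pairs (point of $S$, tuple) over all explicit tasks of one rank. At the highest
rank there are fewer than $\delta V_0$, by Corollary \ref{cor:removal}, and splitting
creates no new pairs. So each rank below $j_0$ has at most $R\delta V_0$ tasks. Together
they weigh at most $K\delta V_0$, where $K=j_0Ra_02^{(d+2)j_0}$.
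\end{itemize}
The total cost is therefore at most
\[
3^dN^d\,\bigl(ka_0\zeta2^{-\gamma j_0}+K\delta+ka_1\zeta M^{-\gamma}\bigr).
\]
Choose first $j_0$, which fixes $K$. Choose next $\delta$, which fixes $C$ and $a_1$.
Choose $M$ last. In this order, each of the three terms can be made smaller than
$\varepsilon/3^{d+1}$.\qed
\end{proof}

\section{Simulation of Layered Systems}\label{sec:main}

\begin{theorem}\label{thm:main}
For $d\geq3$, every effective layered $\ZZ^d$-system is a factor of a $\ZZ^d$-subshift of
finite type.
\end{theorem}

Proposition \ref{prop:test} bounds only the total cost, and the positions to be tested may
well be clustered. We therefore run a task wherever there is room for it, regardless of
the positions it speaks about. The placement resembles the layout of graphs with small
separators \cite{Le}.

\begin{proof}
Let $X$ be as in (\ref{eq:X}). By Corollary \ref{cor:hier}, it suffices to build a
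hierarchy whose valid labellings factor onto $X$.

\smallskip\noindent\emph{Heights.}
Let $\kappa(h)\leq h$ be the largest integer such that $v_i,w_i,\varphi_i,c_i,|F_i|$ for all
$i\leq\kappa(h)$ are computed within $h$ steps and involve only integers of absolute
value at most $h$. Then $\kappa$ is non-decreasing and unbounded.

Apply Proposition \ref{prop:test} to $P_n$ with $\varepsilon_n=2^{-dn-1}$. Put $h_0=0$.
Choose $h_n>h_{n-1}+n$ such that $2^{h_n}\geq N_0$ and such that the procedure for $P_n$
uses only layers up to $\kappa(h_n)$. Every large enough value will do. So we compute the
data for $n=1,2,\dots$ in turn, wait each time until the clock shows a suitable value, and
call that value $h_n$. In time polynomial in $h$, one can then tell whether $h$ is some
$h_n$ and recover the corresponding procedure.

\smallskip\noindent\emph{The hierarchy.}
The label of a cube $D=o+[2^h]^d$ holds a window of radius $3\cdot2^h$ at $o$ for each
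layer $i\leq\kappa(h)$. It also holds a list of \emph{pending} tasks, which must be empty
at height $0$. The checker at $D$ does the following.
\begin{enumerate}
\item It verifies that the windows of $D$ agree with those of its neighbors and children
on all common entries.
\item If $h=h_n$, it runs the procedure for $P_n$ on the windows of $D$.
\item It starts from the pending tasks of $D$ and the tasks returned in step 2. It
repeatedly picks a task and chooses between two actions. It may \emph{execute} the task,
that is, perform one call and replace the task by its subtasks. Or it may discard the
task, after finding it in the pending list of a child.
\end{enumerate}
It accepts if nothing fails and no task remains. It rejects after $c\,2^{\beta h}$ steps.
The constants $c$ and $c_0$ are fixed below. Steps 1 and 2 take time $O(2^{\beta h})$, since
$\beta>d-2$.

\smallskip\noindent\emph{Valid labellings give points of $X$.}
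Read $x_i(u)$ in the window of any cube that contains $u$ and whose height $h$ satisfies
$\kappa(h)\geq i$. By step 1 this does not depend on the height, and each window agrees with
$x$ on its cube and on the neighboring cubes. As $\|v_i\|,\|w_i\|\leq2^h$, the layer $x_i$ is
$\Gamma_i$-invariant. We obtain a continuous equivariant map to $\Omega$.

By induction on the height, every pending task succeeds. Hence so does every task returned
in step 2. By Proposition \ref{prop:test}, $P_n$ occurs at no position of any cube of height
$h_n$. Thus $x\in X$.

\smallskip\noindent\emph{Every point of $X$ is obtained.}
Fix $x\in X$ and any $\omega$, and use the true windows of $x$. At each cube of height $h_n$,
take a run as in item 2 of Proposition \ref{prop:test}. We have to place the resulting tasks,
which we call tasks of \emph{level} $n$.

The \emph{corner} of a cube $o+[2^{h_n}]^d$ is its subcube $o+[2^{h_n-n}]^d$. A cell is
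\emph{free for level $n$} if it lies in such a corner, and in no corner of a lower level. The
lower levels occupy a fraction at most $\sum_{j\geq1}2^{-dj}<1/2$ of each corner of level $n$.
So a cube $D$ of height $h_n$ has at least $\varepsilon_n2^{dh_n}$ cells that are free for level
$n$. Order them so that those in any one subcube are consecutive.

Traverse the recursion forest of $D$ in preorder, and give each task as many consecutive free
cells as its weight. There are enough cells, by the bound on the cost. The cells given to
$\alpha$ and its descendants form an interval $I(\alpha)$. The \emph{home} of $\alpha$ is the
smallest cube containing $I(\alpha)$. It has positive height and lies in the home of the
parent of $\alpha$.

We execute each task at its home. A task is created at the home of its parent, or at $D$ if it
is a root. We declare it pending in every cube that contains its home and is strictly inside
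the cube where it is created. With these lists, step 3 can be completed everywhere. Only its
running time and the lengths of the lists remain to be bounded.

Let $D'\subseteq D$ have height $h$. If a task $\alpha$ of level $n$ is handled at $D'$, then
$I(\alpha)\subseteq D'$. Hence $\tau(\alpha)\leq2^{dh/p}$, and $\alpha$ has rank at most $dh$ by
(\ref{eq:rank}). Observe that the tasks whose intervals contain a given cell form a chain in
the forest, so their ranks are distinct. We now count the tasks handled at $D'$.
\begin{itemize}
\item The interval of a task executed at $D'$ contains two consecutive free cells lying in
different children of $D'$. There are fewer than $2^d$ such pairs, hence at most $2^d(dh+1)$
such tasks. Each creates at most $R$ subtasks.
\item If a pending task of $D'$ is not a root, the interval of its parent meets $D'$ without
being contained in it. It therefore contains the first or the last free cell of $D'$. The
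parent has rank at most $dh+1$, so there are at most $2R(dh+2)$ such tasks.
\item If some root is handled at $D'$, the number of roots is at most the rank of that root,
hence at most $dh$.
\end{itemize}
So level $n$ contributes $O(h)$ tasks at $D'$, with a constant depending only on $d$.

At most two levels contribute at $D'$. Indeed, suppose that $n<n'$ both do. Then
$h\leq h_n<h_{n'}-n'$, and $D'$ contains a cell that is free for level $n'$. So $D'$ lies inside
a corner of level $n'$, and has no free cell for any higher level.

Step 3 thus takes time $h^{O(1)}2^{dh/p}=O(2^{\beta h})$, and the same bound holds for the
lengths of the lists. The constants do not depend on $x$, $\omega$ or the levels. Taking $c$ and
$c_0$ large enough, we obtain a valid labelling that maps to $x$.\qed
\end{proof}

Hochman's theorem corresponds to the case where every clopen set is invariant under the same
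two basis vectors. The usual boundary count shows that one period would not suffice in Theorem
\ref{thm:main}, even if it were common to all layers.

\begin{proposition}
The effective system of all maps $\ZZ^d\to\{0,1\}^\NN$ that are constant along the last axis is
not a factor of an SFT.
\end{proposition}

\begin{proof}
Suppose it is a factor of a nearest-neighbor SFT with color set $Q$. Fix $m$. The first $m$
layers are given by a block map of some radius $r$. Let $n>2r$, and let two points of the SFT
agree on the boundary of $[n]^d$. Paste the inside of one into the other. Following lines
parallel to the last axis out of the cube, we see that the two images have the same first $m$
layers on $(n-2r)^{d-1}$ such lines. Hence $2^{m(n-2r)^{d-1}}\leq|Q|^{2dn^{d-1}}$. Letting $n$
grow gives $m\leq2d\log_2|Q|$, which fails for large $m$.\qed
\end{proof}

\section{A Characterization of Sofic Superpositions}

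We return to finite color sets. As in \cite{JT}, a configuration is a structure with domain
$\ZZ^d$, with a successor and a predecessor function for each axis and a predicate for each
color. Let $\mathcal C$ be the class of formulas made of any sequence of set quantifiers, then
universal first-order quantifiers, then a quantifier-free formula.

\begin{definition}
A subshift $X\subseteq Q^{\ZZ^d}$ is a \emph{superposition} if there are finite sets
$Q_1,\dots,Q_k$, subgroups $\Gamma_1,\dots,\Gamma_k$ of rank at least two, and a map
$\pi:Q_1\times\dots\times Q_k\to Q$ with the following property. Every point of $X$ has the form
$u\mapsto\pi(x_1(u),\dots,x_k(u))$, where each $x_i\in Q_i^{\ZZ^d}$ is $\Gamma_i$-invariant.
\end{definition}

The layers need not be recoverable from the configuration. For example, $\pi$ may be a sum
modulo $2$.

\begin{theorem}\label{thm:logic}
Let $d\geq3$ and let $X$ be a superposition. The following are equivalent.
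\begin{enumerate}
\item $X$ is sofic.
\item $X$ is defined by one formula $\exists X_1\dots\exists X_n\,\forall z\,\psi$, with $\psi$
quantifier-free.
\item $X$ is defined by an r.e.\ set of formulas of $\mathcal C$.
\item $X$ is defined by an r.e.\ set of forbidden patterns.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\Rightarrow2$, as in \cite{JT}, the set variables encode a point of an SFT cover, and
$\psi$ states its local rules and the projection. The implication $2\Rightarrow3$ is trivial.

For $3\Rightarrow4$, a universal first-order formula defines an effectively closed set of
configurations and set parameters. An existential set quantifier preserves this property, by
compactness. So does a universal one, since the projection of an effectively open set is
effectively open. All this is uniform in the formula.

For $4\Rightarrow1$, let $X'$ be the set of tuples $(x_1,\dots,x_k)$ with $x_i$ invariant under
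$\Gamma_i$ and with image in $X$. It is an effective subshift that projects onto $X$. The flat
sets $\{x_i(u)=q\}$ separate its points. By Theorem \ref{thm:main}, $X'$ is a factor of an SFT,
and hence so is $X$. A factor map between subshifts is a block map, and it becomes a projection
after recoding the SFT.\qed
\end{proof}

The last question of \cite{JT} was whether every formula of $\mathcal C$ defines a sofic
subshift. The answer is negative in general \cite{To}. By Theorem \ref{thm:logic} it is positive
for superpositions, even for infinite r.e.\ sets of formulas.

\section{Open Problems}

\begin{itemize}
\item Does Theorem \ref{thm:logic} hold when the $\Gamma_i$ only have rank one? For one layer
this is the theorem of \cite{AS,DRS}. We do not know the answer for three layers in the plane,
constant on rows, columns and diagonals respectively.
\item The constant $C$ of Corollary \ref{cor:removal} is found by an unbounded search. How large
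must a locally valid region of an SFT cover be before the pattern $P_n$ is excluded from its
center? Are bounds of regularity type unavoidable?
\end{itemize}

\noindent\emph{Note.} The idea of using a removal lemma to save work in an exhaustive search is
due to N.~Bansal and R.~Williams (Regularity lemmas and combinatorial algorithms, \emph{Theory of
Computing} 8, 2012), who applied it to Boolean matrix multiplication.

\end{document}
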